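\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\Gbar}{{\overline{G}}}
\newcommand{\Tbar}{{\overline{T}}}
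\newcommand{\scon}{^{\mathrm{sc}}}
\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\Dfg}{D^b_{\mathrm{fg}}}
\newcommand{\isoto}{\overset{\sim}{\to}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Extended Picard complexes and the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a field of characteristic~$0$.
Borovoi and van Hamel identified the extended Picard complex of $G$, in the derived
category of Galois modules, with the derived dual of the algebraic fundamental group
of $G$. We give a short proof of their theorem. Dualizing the restriction to a maximal
torus turns it into a statement that does not involve the Galois action, and this
statement can be read off from the big Bruhat cell.
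\end{abstract}

\maketitle

\section*{Introduction}

We fix a field $k$ of characteristic $0$ and an algebraic closure $\kbar$.
A bar indicates base change to $\kbar$, and a Galois module is a discrete
$\Gal(\kbar/k)$-module. The symbol $[A\to B\rangle$ stands for a complex with $A$ in
degree $0$ and $B$ in degree $1$.

To a smooth geometrically integral $k$-variety $X$, Borovoi and van Hamel \cite{BvH09}
attach its \emph{extended Picard complex}
\[
\UPic(\Xbar)=\bigl[\,\kbar(\Xbar)^\times/\kbar^\times
\xrightarrow{\ \divisor\ }\Div(\Xbar)\,\bigr\rangle .
\]
Its cohomology modules are $U(\Xbar)=\kbar[\Xbar]^\times/\kbar^\times$ and $\Pic(\Xbar)$.

Let $G$ be a connected linear $k$-group and $i\colon T\hookrightarrow G$ a maximal
$k$-torus. We also view $T$ as a maximal torus of $G\red$, the quotient of $G$ by its
unipotent radical. Write $\rho\colon G\scon\to G\red$ for the simply connected cover of
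the derived group of $G\red$, and put $T\scon=\rho^{-1}(T)$. With $\XX_*$ for
cocharacters and $\XX^*$ for characters, the algebraic fundamental group of $G$ and its
derived dual are
\[
\pi_1(\Gbar)=\XX_*(\Tbar)/\rho_*\XX_*(\Tbar\scon),\qquad
\pi_1(\Gbar)^D=\bigl[\,\XX^*(\Tbar)\xrightarrow{\ \rho^*\ }\XX^*(\Tbar\scon)\,\bigr\rangle .
\]
Let $p\colon\pi_1(\Gbar)^D\to\XX^*(\Tbar)$ be the projection onto the term of degree $0$.
The subject of this note is the main theorem of \cite{BvH09}, which we prove together
with a characterization of the isomorphism.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:intro}
In the derived category of Galois modules there is exactly one morphism
\[
\varkappa_G\colon\UPic(\Gbar)\to\pi_1(\Gbar)^D
\]
for which $p\circ\varkappa_G$ is the restriction
$i^*\colon\UPic(\Gbar)\to\UPic(\Tbar)=\XX^*(\Tbar)$.
It is an isomorphism, it is independent of $T$, and it is functorial in $G$.
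\end{introtheorem}

By uniqueness, $\varkappa_G$ is the morphism of \cite[Thm.~4.8]{BvH09}; see
Remark~\ref{rem:same}.

The idea is as follows. Over $\kbar$ the big cell computes $\UPic(\Gbar)$ at once. This
computation is not Galois equivariant, because $G$ need not have a Borel subgroup
over~$k$. But the restriction $i^*$ is equivariant, and so is its derived dual
\[
i_*\colon\XX_*(\Tbar)\to\UPic(\Gbar)^D .
\]
The theorem says that the target of $i_*$ is concentrated in degree $0$, that $i_*$ is
surjective, and that its kernel is the coroot lattice. None of these three assertions
mentions the Galois action. We may therefore check them over $\kbar$, with any Borel
subgroup containing~$\Tbar$.

\subsection*{Earlier proofs}
The proof in \cite{BvH09} starts from Rosenlicht's lemma \cite{Ro}, the exact sequence
of Fossum--Iversen and Sansuc, and the formula for the Picard group of a semisimple
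group (see \cite{FI}, \cite{Po}). It then follows a line bundle through four groups in
order to compute $\varkappa_G$ on the first cohomology.
Colliot-Th\'el\`ene \cite[App.~B]{CT} gave another proof in the framework of flasque
resolutions. Borovoi and van Hamel \cite{BvH12} deduced the theorem from a result on
homogeneous spaces, proved with equivariant Picard complexes.
Gonz\'alez-Avil\'es \cite{GA} extended it to reductive group schemes over a regular base,
using $t$-resolutions and an exact sequence for the units, Picard group and Brauer group
of a torsor. These three proofs pass through an auxiliary group whose geometric Picard
group is already known to vanish, and then descend to $G$.

The proof below needs no auxiliary group, no descent, and no previous result on the
units or the Picard group of a semisimple group. Its only calculation is a factorization
of a $2\times2$ matrix. The classical formulas for $U(\Gbar)$ and $\Pic(\Gbar)$ come out
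as consequences (Corollary~\ref{cor:classical}).

\subsection*{Sources of the ingredients}
The calculation of divisors in Section~\ref{sec:cell} is classical. It is a standard way
of finding the Picard groups of flag varieties and of groups; compare \cite{Po},
\cite{Iv}, \cite{KKLV}. Working on an open subset with trivial Picard group is a device
from descent theory \cite{CTS}, and for quasi-split groups the big cell is used over $k$
in \cite{CT}. The dual $\UPic(\Xbar)^D$ is considered in \cite{BvH12}. Our map $i_*$ is
an analogue of the map by which Borovoi \cite[Prop.~1.11]{Bo} compares $\pi_1(\Gbar)$ with
the topological fundamental group. What we have not seen in the literature is the
observation that, because of $i_*$, the non-equivariant calculation already gives the
whole theorem.

\section{Preliminaries}

\begin{subsec}
\textit{Derived categories.}
Let $D^b(k)$ be the derived category of bounded complexes of Galois modules, and
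$\Dfg(k)$ the full subcategory of complexes whose cohomology is finitely generated
over~$\Zz$. We identify Galois modules with the full subcategory of $D^b(k)$ of objects
with cohomology in degree $0$ only. Forgetting the Galois action is a functor to
$D^b(\kbar)$, the bounded derived category of abelian groups. It does not change
cohomology groups.
\end{subsec}

\begin{subsec}\label{ss:dual}
\textit{The derived dual.}
A \emph{lattice} is a Galois module that is free of finite rank over $\Zz$.
We use the usual duality $C\mapsto C^D=R\Hom_\Zz(C,\Zz)$. It is a contravariant functor
from $\Dfg(k)$ to itself such that
\begin{enumerate}
\item[(D1)] on bounded complexes of lattices it is $\Hom_\Zz(-,\Zz)$, applied term by term;
\item[(D2)] $C^{DD}=C$, naturally in $C$;
\item[(D3)] it commutes with forgetting the Galois action.
\end{enumerate}

We recall why such a functor exists. Galois orbits are finite, so every finite subset of
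a Galois module lies in the image of a lattice. The usual construction of a free
resolution therefore gives, for any $C$ in $\Dfg(k)$, a quasi-isomorphism $L\to C$ with
$L$ a complex of lattices. One can take $L$ bounded, since submodules of lattices are
lattices. Hence $\Dfg(k)$ is equivalent to the homotopy category of bounded complexes of
lattices with quasi-isomorphisms inverted (see \cite[III.2.10]{GM}). On these complexes
the termwise dual is an involution. It preserves quasi-isomorphisms, because they are
homotopy equivalences of complexes of abelian groups.
\end{subsec}

\section{The extended Picard complex of a pointed variety}

\begin{subsec}\label{ss:pullback}
\textit{Pull-back.}
Let $X$ be a smooth geometrically integral $k$-variety and $x\in X(k)$. Let
$\Div(\Xbar)_x$ be the group of divisors whose support avoids $x$. The inclusion
\[
\UPic(\Xbar)_x:=\bigl[\,\mathcal{O}_{\Xbar,x}^\times/\kbar^\times\to\Div(\Xbar)_x\,\bigr\rangle
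\ \subset\ \UPic(\Xbar)
\]
is a quasi-isomorphism. Indeed, the quotient complex is
$[\,\kbar(\Xbar)^\times/\mathcal{O}_{\Xbar,x}^\times\to\Div(\Spec\mathcal{O}_{\Xbar,x})\rangle$,
which is acyclic because a regular local ring is factorial. A morphism of pointed
varieties $f\colon(Y,y)\to(X,x)$ pulls back the functions and divisors of
$\UPic(\Xbar)_x$ to $\UPic(\Ybar)_y$. This defines
$f^*\colon\UPic(\Xbar)\to\UPic(\Ybar)$ in $D^b(k)$, compatibly with composition.
Groups are always pointed by the identity $e$. This is also how $\UPic(\Gbar)$ is made
into a functor of $G$ in \cite[4.4, 4.7]{BvH09}.
\end{subsec}

\begin{subsec}\label{ss:tori}
\textit{Tori.}
For a $k$-torus $T$, the ring $\kbar[\Tbar]$ is a ring of Laurent polynomials. It is
factorial, and its units are the nonzero scalar multiples of characters. So the inclusion
$\XX^*(\Tbar)\to\UPic(\Tbar)_e$ is a quasi-isomorphism of complexes of Galois modules. We
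use it to write $\UPic(\Tbar)=\XX^*(\Tbar)$.
\end{subsec}

\begin{subsec}\label{ss:unipotent}
\textit{The unipotent radical.}
Let $G$ be a connected linear $k$-group. In characteristic $0$, a Levi decomposition and
the exponential map identify the morphism of varieties $\Gbar\to\Gbar\red$ with a
projection $\Gbar\red\times\mathbf{A}^m\to\Gbar\red$. Such a projection induces
bijections on units and on divisor class groups \cite[Prop.~II.6.6]{Ha}. Hence the
pull-back $\UPic(\Gbar\red)\to\UPic(\Gbar)$ is an isomorphism in $D^b(k)$.
\end{subsec}

\section{The algebraic fundamental group and the big cell}\label{sec:cell}

\begin{subsec}\label{ss:pi1}
\textit{The module $\pi_1(\Gbar)$.}
Let $G$ and $T$ be as in the Introduction, and let $Q^\vee\subset\XX_*(\Tbar)$ be the
coroot lattice of $\Gbar\red$. Since $G\scon$ is simply connected, $\rho_*$ identifies
$\XX_*(\Tbar\scon)$ with $Q^\vee$. Thus
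\[
\pi_1(\Gbar)=\XX_*(\Tbar)/Q^\vee,\qquad
\pi_1(\Gbar)^D=\bigl[\,\XX^*(\Tbar)\to\Hom(Q^\vee,\Zz)\,\bigr\rangle .
\]
By (D1) the notation agrees with \ref{ss:dual}, and the dual of $p$ is the quotient map
$q\colon\XX_*(\Tbar)\to\pi_1(\Gbar)$.

The modules $\pi_1(\Gbar)$ formed with two maximal tori $T$, $T'$ are identified through
conjugation by any $g\in G(\kbar)$ with $g\Tbar g^{-1}=\Tbar'$. For a homomorphism
$\varphi\colon G_1\to G_2$, one chooses maximal $k$-tori with $\varphi(T_1)\subset T_2$,
and $\pi_1(\varphi)$ is induced by $\XX_*(\Tbar_1)\to\XX_*(\Tbar_2)$; cf.\ \cite[\S1]{Bo}.
\end{subsec}

\begin{subsec}\label{ss:bruhat}
\textit{The big cell.}
Here and in Lemma~\ref{lem:div} we assume that $k=\kbar$ and that $G$ is reductive.
Choose opposite Borel subgroups $B=TN$ and $B^-=N^-T$, with unipotent radicals $N$ and
$N^-$. Let $\Delta$ be the set of simple roots for $B$. The coroots $\alpha^\vee$ with
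$\alpha\in\Delta$ form a basis of $Q^\vee$. For $\alpha\in\Delta$ there is a homomorphism
$\phi_\alpha\colon\mathrm{SL}_2\to G$ that sends $\smat{z}{0}{0}{1/z}$ to
$\alpha^\vee(z)$ and maps the upper and lower unitriangular groups isomorphically onto
the root groups $N_\alpha$ and $N_{-\alpha}$. Put
\[
s_\alpha=\phi_\alpha\smat{0}{-1}{1}{0},\qquad
V_\alpha=N^-\cap s_\alpha N^-s_\alpha^{-1}.
\]
We need the following standard facts on the Bruhat decomposition; see
\cite[8.1--8.3]{Sp}.
\begin{enumerate}
\item[(B1)] The varieties $N$ and $N^-$ are affine spaces, and multiplication
$N^-\times T\times N\to G$ is an isomorphism onto an open subset $\Omega$.
\item[(B2)] The prime divisors of $G$ disjoint from $\Omega$ are the closures $D_\alpha$
of the cells $N^-s_\alpha B$, $\alpha\in\Delta$. They are pairwise distinct.
\item[(B3)] The group $V_\alpha$ is normalized by $s_\alpha$, and multiplication
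$V_\alpha\times N_{-\alpha}\to N^-$ is an isomorphism of varieties.
\end{enumerate}
We extend each $\chi\in\XX^*(T)$ to a character of $B$, and define a unit $f_\chi$ on
$\Omega=N^-B$ by
\[
f_\chi(nb)=\chi(b)\qquad(n\in N^-,\ b\in B).
\]
\end{subsec}

\begin{lemma}\label{lem:div}
On $G$ we have
$\divisor(f_\chi)=\sum_{\alpha\in\Delta}\langle\chi,\alpha^\vee\rangle D_\alpha$.
\end{lemma}

\begin{proof}
By (B2) we only have to find the order of $f_\chi$ along each $D_\alpha$. We use the
factorizations
\[
\mat{z}{-1}{1}{0}
=\mat{0}{-1}{1}{0}\mat{1}{0}{-z}{1}
=\mat{1}{0}{1/z}{1}\mat{z}{0}{0}{1/z}\mat{1}{-1/z}{0}{1},
\]
the second one for $z\ne0$. By the first, together with (B1) and (B3), the map
\[
\psi\colon V_\alpha\times\mathbf{A}^1\times B\to G,\qquad
\psi(v,z,b)=v\cdot\phi_\alpha\smat{z}{-1}{1}{0}\cdot b,
\]
is an isomorphism onto the open set $s_\alpha\Omega$. It maps the locus $z=0$ onto
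$V_\alpha s_\alpha B=N^-s_\alpha B$. So $z$ is a local equation of $D_\alpha$.
By the second factorization,
\[
f_\chi(\psi(v,z,b))=z^{\langle\chi,\alpha^\vee\rangle}\chi(b)\qquad(z\neq0).
\]
Since $\chi(b)$ is a unit, the order is $\langle\chi,\alpha^\vee\rangle$.
\end{proof}

\begin{proposition}\label{prop:cell}
Let $G$ be a connected linear $k$-group and $i\colon T\hookrightarrow G$ a maximal torus.
In the derived category of \emph{abelian groups} there is an isomorphism
$\beta\colon\pi_1(\Gbar)^D\isoto\UPic(\Gbar)$ with $i^*\circ\beta=p$.
\end{proposition}

\begin{proof}
We may assume that $k=\kbar$ and, by \ref{ss:unipotent}, that $G$ is reductive. Set
\[
\beta^0(\chi)=f_\chi\quad(\chi\in\XX^*(T)),\qquad
\beta^1(\omega)=\sum_{\alpha\in\Delta}\omega(\alpha^\vee)D_\alpha
\quad(\omega\in\Hom(Q^\vee,\Zz)).
\]
By Lemma~\ref{lem:div} this is a morphism of complexes. By (B1), $k[\Omega]$ is a
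polynomial ring over $k[T]$, so $\beta^0$ is an isomorphism onto
$k[\Omega]^\times/k^\times$. By (B2), $\beta^1$ is an isomorphism onto the group of
divisors supported outside $\Omega$. Thus $\beta$ is injective with cokernel
\[
\bigl[\,k(\Omega)^\times/k[\Omega]^\times\xrightarrow{\ \divisor\ }\Div(\Omega)\,\bigr\rangle ,
\]
and this complex is acyclic because $k[\Omega]$ is factorial.

Finally, $e\in T\subset\Omega$. Hence $\beta$ takes values in $\UPic(G)_e$, and
restriction to $T$ sends $f_\chi$ to $\chi$ and $D_\alpha$ to $0$. This means that
$i^*\circ\beta=p$.
\end{proof}

\section{The Comparison Theorem}

The field $k$ is again any field of characteristic $0$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected linear $k$-group and $i\colon T\hookrightarrow G$ a maximal
$k$-torus. There is exactly one morphism
$\varkappa_G\colon\UPic(\Gbar)\to\pi_1(\Gbar)^D$ in $D^b(k)$ with
$p\circ\varkappa_G=i^*$. It is an isomorphism, it is independent of $T$, and it is
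functorial in $G$.
\end{theorem}

Taking cohomology, we recover the classical formulas.

\begin{corollary}\label{cor:classical}
There are canonical isomorphisms of Galois modules $U(\Gbar)\simeq\ker\rho^*$ and
$\Pic(\Gbar)\simeq\coker\rho^*$. In particular, both modules vanish when $G$ is
semisimple and simply connected.
\end{corollary}

\begin{subsec}\label{ss:proof}
\textit{Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:cell}, $\UPic(\Gbar)$ has finitely generated cohomology. So we
can form, in $\Dfg(k)$,
\[
\Pi(G):=\UPic(\Gbar)^D,\qquad i_*:=(i^*)^D\colon\XX_*(\Tbar)\to\Pi(G).
\]
Forget the Galois action for a moment. By (D3), the dual of Proposition~\ref{prop:cell}
gives an isomorphism $\beta^D\colon\Pi(G)\isoto\pi_1(\Gbar)$ with $\beta^D\circ i_*=q$.
Hence $\Pi(G)$ has cohomology in degree $0$ only, and in that degree $i_*$ is surjective
with kernel $Q^\vee$.

Now restore the Galois action. We have shown that $\Pi(G)$ is a Galois module and that
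\[
0\to Q^\vee\to\XX_*(\Tbar)\xrightarrow{\ i_*\ }\Pi(G)\to0
\]
is an exact sequence of Galois modules. So there is exactly one homomorphism of Galois
modules $\iota_G\colon\pi_1(\Gbar)\to\Pi(G)$ with $\iota_G\circ q=i_*$, and it is
bijective. By (D2), its dual $\varkappa_G:=\iota_G^D$ is the only morphism with
$p\circ\varkappa_G=i^*$, and it is an isomorphism. It remains to see that $\iota_G$ is
functorial and independent of $T$.
\end{subsec}

\begin{subsec}
\textit{Functoriality.}
Let $\varphi\colon G_1\to G_2$ be any homomorphism of connected linear $k$-groups, and
let $i_1\colon T_1\hookrightarrow G_1$ and $i_2\colon T_2\hookrightarrow G_2$ be maximal
tori with $\varphi(T_1)\subset T_2$. Since $\Pi$ is a functor, the square
\begin{equation}\label{eq:square}
\begin{CD}
\XX_*(\Tbar_1) @>{\varphi_*}>> \XX_*(\Tbar_2)\\
@V{i_{1*}}VV @VV{i_{2*}}V\\
\Pi(G_1) @>{\Pi(\varphi)}>> \Pi(G_2)
\end{CD}
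\end{equation}
commutes. This says that $\Pi(\varphi)\circ\iota_{G_1}=\iota_{G_2}\circ\pi_1(\varphi)$.
\end{subsec}

\begin{subsec}
\textit{Independence of $T$.}
We have to compare two maps of modules, so we may assume that $k=\kbar$. Let
$T'=gTg^{-1}$. By \ref{ss:pi1} and \eqref{eq:square}, applied to conjugation by $g$, it is
enough to show that the conjugation action of $G(k)$ on $\Pi(G)$ is trivial. By
\ref{ss:unipotent} we may assume that $G$ is reductive. The kernel of this action is a
normal subgroup of $G(k)$. It contains $T(k)$, by \eqref{eq:square} and the surjectivity
of $i_*$. The conjugates of $T(k)$ cover a dense open subset of $G$
\cite[6.4.5, 7.6.4]{Sp}, so they generate $G(k)$. Hence the action is trivial, and
Theorem~\ref{thm:main} is proved.\qed
\end{subsec}

\begin{remark}\label{rem:same}
Our $\varkappa_G$ is the morphism of \cite[Construction~4.5]{BvH09}. For reductive $G$,
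the latter is defined as follows. Let $F_G$ and $F_T$ be the fibres (shifted cones) of
the pull-backs $\UPic(\Gbar)_e\to\UPic(\Gbar\scon)_e$ and
$\UPic(\Tbar)_e\to\UPic(\Tbar\scon)_e$. There is a commutative diagram of complexes
\[
\begin{CD}
F_G @>>> F_T @<{\sim}<< \pi_1(\Gbar)^D\\
@V{\sim}VV @VVV @VV{p}V\\
\UPic(\Gbar)_e @>{i^*}>> \UPic(\Tbar)_e @<{\sim}<< \XX^*(\Tbar)
\end{CD}
\]
whose vertical arrows are the projections. The left one is a quasi-isomorphism because
$\UPic(\Gbar\scon)=0$. The morphism of \emph{loc.\ cit.}\ is the path from
$\UPic(\Gbar)_e$ to $\pi_1(\Gbar)^D$ through the top row. The diagram shows that its
composite with $p$ is $i^*$, so it equals $\varkappa_G$. (If the projection from a fibre
is given a minus sign, one gets $-\varkappa_G$ instead.) For general $G$, both morphisms
are obtained from those of $G\red$ through the isomorphism of \ref{ss:unipotent}.
\end{remark}

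\end{document}
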